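# The smallest odd plex of a Latin square

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *lines* of a Latin square of order $n$ are its rows, columns and symbols, each regarded as a set of $n$ cells. A *$k$-plex* is a set of cells meeting every line exactly $k$ times. A 1-plex is a *transversal* and a 3-plex is a *triplex*. Let $\kappa(L)$ be the least odd $k$ such that $L$ has a $k$-plex, with $\kappa(L)=\infty$ if there is none. A *species* (main class) contains at most $6(n!)^3$ squares.

**Previous results.** The best results I know of are the following.

* Egan and Wanless [3] proved that for every even $n>2$ some Latin square of order $n$ has no $j$-plex for odd $j<\lfloor n/4\rfloor$, but has a $j$-plex for every other $j\le n/2$.
* Cavenagh and Wanless [1] obtained $\kappa=3$ for all even $n>4$, and $\kappa=k$ for odd $k$ when $n=2km$ with $m\ge2$. They conjectured that each odd $k$ occurs for all sufficiently large even $n$. They also asked whether a finite $\kappa$ is always at most $n/4+O(1)$.
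* They showed that there are at least $n^{(1/2-o(1))n^{3/2}}$ transversal-free species of each even order. The bottleneck is $n=2^a$. For other even orders, Maillet's step-type squares (see [1, 10]) give $\exp(\Omega(n^2))$ examples, all with $\kappa=\infty$.
* Pula [7] asked whether every Latin square has a $k$-plex with $0<k<n$. Montgomery [6] proved that every large Latin square has a partial transversal with $n-1$ cells.

**New results.** The first theorem proves the Cavenagh–Wanless conjecture, whose case $k=1$ is classical.

**Theorem 1.** *For every odd $k\ge3$ and even $n\ge4k-4$ there is a Latin square of order $n$ with $\kappa=k$. If $n\ge108$, it can be chosen to have a $j$-plex for every odd $j$ with $k\le j\le n-k$.*

The second strengthens both main results of [1] at once.

**Theorem 2.** *For odd $k\ge3$ and even $n\ge9k^2$, at least*
$$2^{(n-3k-3)\lfloor (n-2)/(6k-12)\rfloor}$$
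*Latin squares of order $n$ have $\kappa=k$. In particular, for even $n\to\infty$, at least $2^{n^2/6-O(n\log n)}$ species have a triplex but no transversal.*

There are at most $n^{n^2}$ Latin squares, so the last exponent is optimal up to a factor $O(\log n)$. The third theorem concerns all Latin squares.

**Theorem 3.** *Fix $\varepsilon>0$ and let $n$ be sufficiently large. Let $L$ be any Latin square of order $n$, and let $(1/4+\varepsilon)n\le k\le n/3$. If $k$ is even, or if $L$ has some odd plex, then $L$ has a $k$-plex.*

Thus a finite $\kappa$ is at most $(1/4+o(1))n$. Together with Theorem 1, this shows that **the least threshold for $n$ in the Cavenagh–Wanless conjecture is $(4+o(1))k$**. Theorem 3 also answers Pula's question for large $n$. I do not prove the finer bound $n/4+O(1)$.

Lemma 4 is a form of the Delta lemma [1, 3], and modifying many narrow bands of rows is a device also used in [4]. Section 3 uses absorption [8] and, like [6], extracts algebraic structure from an arbitrary square. Lemma 9 is in the spirit of [9].

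## 2. Constructions

### 2.1 Arcs and patterns

In this section $n=2h$. Record the entry with column $c$ and symbol $s$, where $c,s\in\mathbb Z_n$, as an arc $c\to s$ coloured by its row. A Latin square is then a colouring of the $n^2$ arcs with $n$ colours that is *proper*: arcs with a common tail or a common head have different colours. Colouring each arc by its *difference* $s-c$ gives the cyclic square.

The *band* $\mathcal B$ consists of the arcs with differences $-1,0,1,2$, regarded as integers. A *pattern* is a proper colouring of $\mathcal B$ with $\mathsf A,\mathsf B,\mathsf C,\mathsf D$. A subset of $\mathcal B$ is *$j$-balanced* if it has $j$ arcs of each colour. Its *drift* is then the sum of its differences minus $2j$.

Let $\tau$ send $c\to s$ to $c+1\to s+2$. To *install* a pattern at $\rho$, transport it to $\tau^\rho\mathcal B$ and read its four colours as $\rho-1,\dots,\rho+2$. Installing patterns on disjoint bands of the cyclic square gives a Latin square.

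**Lemma 4.** *Let $j$ be odd. For each installed pattern take the largest absolute drift of a $j$-balanced set. If these numbers sum to less than $h$, the square has no $j$-plex.*

*Proof.* Modulo $n$, the differences in a $j$-plex sum to $0$, and its colours sum to $jh(n-1)\equiv h$. The first sum minus the second is the total drift. ∎

The sets $\Gamma_a=\{a+r\to a+2r:r\in\mathbb Z_n\}$ partition the arcs and are $\tau$-invariant. The arc $c\to s$ lies in $\Gamma_{2c-s}$. Each $\Gamma_a$ contains every tail once, every difference once, and every head of the same parity as $a$ twice. Put $E_a=\Gamma_a\cap\mathcal B$. Its tails are $a-1,a,a+1,a+2$ and its heads are $a-2,a,a+2,a+4$.

### 2.2 Moving one tail

**Lemma 5.** *Let $k\ge3$ and $\ell$ be odd, with $2k+1\le\ell\le5k-2$. There is a set $X\subseteq[1,\ell]$, containing $1$ and having $(k+1)/2$ odd and $(k-1)/2$ even elements, with the following property. For each $d\in\{0,1,2\}$ with $\ell+d\le h$, there are a pattern and a $k$-balanced set $Q$ such that:*

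1. *with multiplicity, $Q$ has the same heads as $\bigcup_{a\in X}E_a$, and the same tails except that one copy of $\ell-1$ is replaced by $-1-d$;*
2. *for $j\le k-2$, every $j$-balanced set has absolute drift less than $\ell+d$;*
3. *for every residue $a$ outside $[-10,\ell+3]$, the set $E_a$ is 1-balanced and disjoint from $Q$.*

*Proof.* We use the following pieces. To place a piece at $x$, add $x$ to its offsets and to both ends of its arcs.

| Piece | Width $\lambda$ | Offsets | Arcs |
|---|---|---|---|
| I$_3$ | 3 | 1 | $0\to1,\ 1\to2,\ 2\to3,\ 3\to5$ |
| I$_4$ | 4 | 1, 4 | $0\to1,\ 1\to2,\ 2\to3,\ 3\to4,\ 3\to3,\ 5\to5,\ 4\to6,\ 6\to8$ |
| II$_3$ | 3 | 1 | $0\to1,\ 1\to3,\ 2\to2,\ 3\to5$ |
| II$_5$ | 5 | 1 | $0\to1,\ 1\to3,\ 2\to4,\ 3\to5$ |

A piece at $x$ has the same tails as the union of the $E_a$ over its offsets. It has the same heads, except that $x-1$ is replaced by $x+\lambda-1$.

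We lay pieces of one type, I or II, end to end from $0$, with total width $z$. Let $X$ be the set of offsets, which alternate in parity starting with $1$. Let $Q_0$ be the set of arcs.

No arc is repeated. Within a piece, arcs of difference 1 have tails in $[x,x+\lambda-1]$. The other arcs have tails in $[x+3,x+\lambda+2]$ for type I, and in $[x+1,x+\lambda]$ for type II. In both cases below, all tails lie in $[0,\ell+2]$, and $\ell+2<n-3$.

The head changes telescope, replacing $-1$ by $z-1$. In both cases $|X|=k$ and $Q_0$ contains $\ell-1\to z-1$. Obtain $Q$ by exchanging this arc for $-1-d\to-1$. This gives (1). It also gives the disjointness in (3), since every arc of $Q$ has $2c-s\in[-5,\ell+2]$.

**Case I: $\ell\le3k-2$.** Take $\ell-2k$ pieces I$_3$ and $(3k-2-\ell)/2$ pieces I$_4$, of total width $\ell-4$. Finish with one I$_4$ if $d\le1$, and with two I$_3$ if $d=2$. The offsets do not depend on $d$.

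Any cyclic word $(w_c)_{c\in\mathbb Z_n}$ over $\{\mathsf A,\mathsf B,\mathsf C\}$ with adjacent letters distinct defines a pattern:

* $c\to c+1$ and $c+1\to c$ get colour $w_c$;
* $c\to c$ gets the letter other than $w_{c-1}$ and $w_c$;
* $c\to c+2$ gets $\mathsf D$.

Put $\mathsf C$ at $x+2$ for each I$_3$ at $x$, and also at $-2$ if $d=1$. Fill each gap alternately with $\mathsf A$ and $\mathsf B$. Every piece is balanced; in particular, both loops of an I$_4$ have colour $\mathsf C$. The two exchanged arcs both have colour $\mathsf C$ if $d\le1$, and $\mathsf D$ if $d=2$. So $Q$ is $k$-balanced.

The word has $\ell+d-2k$ letters $\mathsf C$. Hence a $j$-balanced set has absolute drift at most $2j+\ell+d-2k$, proving (2). Also $E_a$ is 1-balanced whenever $w_{a-2},\dots,w_{a+1}$ contains no $\mathsf C$, proving (3).

**Case II: $\ell\ge3k$.** Put $\beta=(\ell-3k)/2$. Take $\beta$ pieces II$_5$ and $k-1-\beta$ pieces II$_3$, of total width $\ell-3$. Finish with II$_3$ if $d=0$, and with II$_5$ otherwise. Again the offsets do not depend on $d$.

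A *tile* $T_\lambda$ at $x$ colours the band arcs with tails $x+1,\dots,x+\lambda$. The table lists the difference receiving each colour at each successive tail.

| | $T_3$ | $T_4$ | $T_5$ |
|---|---|---|---|
| $\mathsf A$ | $2,-1,-1$ | $0,2,-1,-1$ | $0,0,2,-1,-1$ |
| $\mathsf B$ | $0,0,0$ | $1,-1,0,0$ | $2,-1,-1,0,0$ |
| $\mathsf C$ | $1,1,1$ | $2,0,1,1$ | $1,1,1,1,1$ |
| $\mathsf D$ | $-1,2,2$ | $-1,1,2,2$ | $-1,2,0,2,2$ |

For $x=0$, colours $\mathsf A$ and $\mathsf B$ each have heads $1,\dots,\lambda$, and $\mathsf C$ has heads $2,\dots,\lambda+1$. Colour $\mathsf D$ has heads $3,\dots,\lambda+2$ with $\lambda$ replaced by $0$. So every tiling of $\mathbb Z_n$ gives a pattern.

Place $T_\lambda$ at the position of each piece of width $\lambda$. There remain $n-z\ge9$ tails. Cover them, in order, by copies of $T_3$, then one tile chosen to correct the length modulo 3, then a last tile. The last tile is $T_4$ if $d=1$ and $T_3$ otherwise.

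In the listed order, the arcs of II$_3$ have colours $\mathsf{CABD}$ and those of II$_5$ have colours $\mathsf{CBDA}$. The exchanged arcs both have colour $\mathsf B$ if $d=0$, and $\mathsf D$ otherwise. So $Q$ is $k$-balanced.

To compute drift, subtract $-1,0,1,2$ from the differences of arcs coloured $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ respectively. The $\mathsf A$ terms lie in $[0,3]$ and the $\mathsf D$ terms in $[-3,0]$. The other terms vanish in $T_3$. In each $T_4$ or $T_5$ they have positive total $2$ and negative total $-2$.

There are at most $\beta+1,\beta+3,\beta+2$ tiles other than $T_3$ for $d=0,1,2$ respectively. For $j\le k-2$ the absolute drift is therefore at most $\ell-4,\ell,\ell-2$ respectively, proving (2).

Finally, $E_a$ is 1-balanced when its four tails lie in copies of $T_3$, because the tails $a-1$ and $a+2$ are then coloured alike. All other tiles lie in $[-8,\ell+2]$, proving (3). ∎

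### 2.3 Proof of Theorem 1

The orders $4k-4$, $4k-2$ and $4k$ follow from the theorem of [3] quoted above, together with complementation. So let $h\ge2k+1$.

Put $p=\lfloor h/(2k+1)\rfloor$, and let $\ell$ be the largest odd integer at most $h/p$. Then $2k+1\le\ell\le4k+1\le5k-2$, and we can write
$$h=\sum_{i=1}^p(\ell+d_i),\qquad d_i\in\{0,1,2\}.$$
Put $\rho_1=0$ and $\rho_i=\rho_{i-1}+\ell+d_i$. Install at $\rho_i$ the pattern of Lemma 5 for $d_i$, and call its balanced set $Q_i$. These bands are disjoint and use only differences in $[-1,h-5]$. By Lemmas 4 and 5(2), there is no odd plex smaller than $k$.

Start with $\bigcup_{a\in X}\Gamma_a$, and replace its part in the $i$th band by $\tau^{\rho_i}Q_i$. Every colour now occurs $k$ times. Odd heads occur $k+1$ times and even heads $k-1$ times. The tail changes telescope: with $v=-1-d_1$, tail $v$ occurs $k+1$ times, tail $v+h$ occurs $k-1$ times, and all others occur $k$ times.

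Consider the $h$ arcs of $\Gamma_1$ with tails $v-h+1,\dots,v$. Their differences are $h$ consecutive residues in $[h-3,n-2]$, so they lie outside the bands. Replace each such $c\to s$ by $c-1\to s-1$, an unused arc of $\Gamma_0$ with the same colour. This replaces one tail $v$ by $v+h$, removes each odd head once, and adds each even head once. The result is a $k$-plex $K$.

By Lemma 5(3), there are at least $n-\ell-14$ consecutive values of $a$ for which $\Gamma_a$ avoids $K$ and contains every colour once. Two consecutive such sets form a 2-plex.

Suppose $h\ge54$. If $p\ge2$ then $h-\ell\ge h/2$, and if $p=1$ then $h\le4k+1$, so $k\ge14$. Either way $n-\ell-14\ge h-k$. We therefore obtain all odd $j\in[k,h]$, and complements give the rest. ∎

### 2.4 Proof of Theorem 2

Use the same construction with $\ell=3k-2$ and $p=\lceil h/(3k)\rceil$. Since $n\ge9k^2$, we have $p\ell\le h\le p(\ell+2)$, as required. All the patterns come from words.

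Put $q=\lfloor(h-1)/(3k-6)\rfloor$. Then $q\ge p$ and
$$4(q-p)\le\frac{8h}{3k(k-2)}<h.$$
So $q-p$ further disjoint bands fit among the $h$ differences where arcs of $\Gamma_1$ were replaced. Install there the pattern of the alternating word $\mathsf{ABAB}\cdots$. In each new band, $K$ is a translate of a union of $k$ sets $E_a$ with $0\le a\le\ell$. Thus $K$ remains a $k$-plex.

In all $q$ bands, the colours on $K$ depend only on the $3k+2$ letters $w_{-2},\dots,w_{\ell+1}$. Keeping these fixed, each word has at least $2^{n-3k-3}$ completions, and different choices give different squares.

In any word pattern, a $j$-balanced set has absolute drift at most $3j$. Since $3(k-2)q<h$, Lemma 4 shows that all these squares have $\kappa=k$. Dividing by $6(n!)^3$ gives the bound on species. ∎

## 3. Reduction to an abelian group

From now on $L$ is an arbitrary Latin square of large order $n$. All estimates are uniform in $L$.

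The lines form three *classes*. In the free abelian group on the lines, let $\partial e$ be the sum of the three lines through the cell $e$. Extend $\partial$ additively to sets and signed sums of cells.

Given a labelling $\phi$ of the lines by an abelian group, extended linearly, put
$$\Delta=\phi\circ\partial,\qquad \sigma=\sum_v\phi(v).$$
Every $j$-plex $K$ satisfies $\Delta(K)=j\sigma$.

**Proposition 6.** *There are a finite abelian group $H$, a labelling $\phi$ by $H$, and a set $F$ of at most $n^{1/3}$ lines with these properties.*

*(a) In each class, the distribution of labels is within $o(1)$ of uniform in total variation. In particular $|H|\le(1+o(1))n$.*

*(b) Let $n/4\le k\le n/3$. Call a set of cells admissible if it has exactly $k$ cells on each line of $F$. If an admissible set $P$ has $\Delta(P)=k\sigma$, then $L$ has a $k$-plex.*

### 3.1 Switches

A *switch* is a sum $g$ of cells with coefficients in $\{0,\pm1\}$. Its *size* is the size of its support. It *joins* $\xi$ to $\xi'$ if $\partial g=\xi-\xi'$.

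Fix a set $U$ of at most $n^{1.1}$ cells. A line is *good* if it contains at most $n^{0.8}$ cells of $U$. A cell is *good* if it is outside $U$ and its three lines are good. A switch is *good* if its cells are. At most $3n^{0.3}$ lines are not good, so a good line has $O(n^{0.8})$ cells that are not good.

A *state* is a difference $v-v'$ of two good lines of the same class, possibly $0$. There are at most $3n^2$ states. We write "$U$-good" and "$U$-state" when $U$ needs specifying.

**Translation.** Let $x=v-v'\ne0$ be a state, and choose another class. For a line $p$ of the third class, put $e=v\cap p$ and $e'=v'\cap p$. Let $z'$ and $z$ be the lines of the chosen class through $e$ and $e'$ respectively. Then $e-e'$ joins $x$ to its *translate* $z-z'\ne0$. There are $n$ such translations, and any one of $p,z,z',e,e'$ determines the translation.

**Addition.** Given nonzero states $x,y$, choose a class used by neither. For each line $z$ of that class, translate $x$ to $z_1-z$ and $y$ to $z-z_2$. The two positive cells lie on the distinct lines $z,z_2$, and the two negative cells on the distinct lines $z_1,z$. Their signed sum is therefore a switch of size at most 4 joining $x+y$ to $z_1-z_2$.

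In each operation, all but $O(n^{0.8})$ of the $n$ choices use only good cells. Call a sum of at most three states *short*. We obtain:

**(R)** Every short vector can be joined to a state by a good switch of size at most 8 avoiding any prescribed $\sqrt n$ cells.

Write $\xi\sim_a\xi'$ if a good switch of size at most $a$ joins them. Let $\approx_a$ be the equivalence relation on states generated by the relations $x\sim_a x'$ between states.

**Lemma 7.** *There are $a=O(\log n)$, an abelian group $H$ and a labelling $\phi$ of the good lines such that:*

* *$\phi(\partial e)=0$ for every good cell $e$;*
* *$\phi$ maps the states onto $H$;*
* *states $x,x'$ have $\phi(x)=\phi(x')$ exactly when $x\approx_a x'$.*

*Proof.* All indices below are $O(\log n)$. For short $\xi$ and $a\ge16$, let $[\xi]_a$ be the $\approx_a$-class of a state $z$ with $\xi\sim_8z$. This is well defined: by (R), two choices can be compared with a third whose switch is disjoint from both.

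By (R) again, if $\xi,\xi'$ are short and $\xi\sim_a\xi'$, then $[\xi]_{a+16}=[\xi']_{a+16}$. Applying this along a chain gives, for any sum $\eta$ of at most two states,
$$x\approx_a x'\quad\Longrightarrow\quad[x+\eta]_{a+16}=[x'+\eta]_{a+16}.\tag{1}$$

Suppose $a\ge32$ and $x\approx_{a+16}x'$, but $x\not\approx_a x'$. For any state $y$, choose a state $y'\sim_8y-x+x'$. By (1), $y'\approx_{a+32}y$. If $y'\approx_{a-16}y$, then (1) would give
$$[x]_a=[y'+x-y]_a=[x']_a,$$
a contradiction. So every $\approx_{a+32}$-class contains at least two $\approx_{a-16}$-classes.

The number of classes can halve only $O(\log n)$ times. Hence $\approx_a$ equals $\approx_{a+16}$ for some $a\ge32$ with $a=O(\log n)$. Fix this $a$.

Let $H$ be the set of classes, with $[x]+[y]=[x+y]$. This is well defined by (1), and commutative. It is associative because both bracketings of $[x]+[y]+[z]$ equal $[x+y+z]$. The identity is $[0]$, and the inverse of $[x]$ is $[-x]$.

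Fix a good cell $e_0$. Put $\phi(v)=[v-v_0]$, where $v_0$ is the line through $e_0$ in the class of $v$. Then $\phi(x)=[x]$ for states, and $\phi(\partial e)=[\partial e-\partial e_0]=[0]$ for good cells. ∎

### 3.2 An absorbing tree

Put $t=\lceil\log^2n\rceil$.

**Lemma 8.** *Let $|U|\le n^{1.05}$. There are a set $U'\supseteq U$ with $|U'\setminus U|=O(nt)$, and a tree whose vertices are $U$-states and include $0$, with these properties.*

1. *The ends of each edge are joined by a $U$-good switch contained in $U'$. These switches are pairwise disjoint, and together use $O(n^{0.8})$ cells of each line.*
2. *Let $\phi'$ be the labelling from Lemma 7 for $U'$. Every $U'$-state $x$ with $\phi'(x)=0$ can be joined to a vertex of the tree by a $U'$-good switch of size at most 6 avoiding any prescribed $t$ cells.*

*Proof.* We enlarge $U'$, starting from $U$, and build a forest whose vertices are called *hubs*. Initially the only hub is $0$. "Good" and "state" refer to the current $U'$. A hub is *live* if it is still a state. Repeat these operations while either is possible.

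* Suppose there are a state $x$ and a set $W$ of at most $t$ cells such that no good switch of size at most 6 avoiding $W$ joins $x$ to a live hub. Choose a good translation $g$ of $x$ avoiding $W$, such that both lines of the translate $x'$ occur in fewer than $\sqrt n$ hubs. Make $x'$ a new hub, and add $W$ and the cells of $g$ to $U'$.
* Suppose a good switch of size at most $t$ joins live hubs in different components. Add the corresponding edge, and add the cells of the switch to $U'$.

We claim that the number of hubs never reaches $4n$. Up to that point $|U'\setminus U|=O(nt)$. Only $O(\sqrt n)$ lines occur in $\sqrt n$ or more hubs, so the required translation exists. At most $3n^{0.3}(\sqrt n+1)=o(n)$ hubs are not live.

Suppose two nonzero live hubs $x',y$ have good translations $g_1,g_2$ to the same state $z-z'$. Let $x'$ be the later hub, created using $x,W,g$. Then $g_1-g_2$ is a switch, since each of $z,z'$ carries one positive and one negative term. It avoids $W$ and $g$, which now lie in $U'$. So $g+g_1-g_2$ would have prevented the creation of $x'$.

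Thus the nonzero live hubs have disjoint sets of good translates. Each has at least $n$ of them, using both other classes. There are therefore at most $3n$ nonzero live hubs, proving the claim.

The process consequently stops. Take the component of $0$ as the tree. Property (1) holds because edge switches stop using a line once it ceases to be good.

For (2), let $x\sim_a x'$ be states, with $a$ from Lemma 7. Suppose $x\sim_6y$ and $x'\sim_6y'$ for live hubs $y,y'$. As the first operation is impossible, we can join $x$ and $x'$ to live hubs $y_1$ and $y_2$ by good switches of size at most 6 that avoid each other and the three given switches.

Consecutive hubs in $y,y_1,y_2,y'$ are then joined by good switches of size at most $a+12\le t$. As the second operation is impossible, all four lie in one component. Apply this along a chain from $x$ to $0$. It follows that if $\phi'(x)=0$, every live hub $y$ with $x\sim_6y$ lies in the tree. The impossibility of the first operation now gives (2). ∎

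### 3.3 Proof of Proposition 6

Put $U_0=\varnothing$, and obtain $U_{i+1}$ from $U_i$ by Lemma 8. For $O(\log n)$ rounds these sets have size $O(n\log^3n)$. Let $(H_i,\phi_i)$ be given by Lemma 7 for $U_i$.

The rule $\phi_{i+1}(x)\mapsto\phi_i(x)$ defines a homomorphism $H_{i+1}\to H_i$, since $U_{i+1}$-good switches are $U_i$-good. It is onto, since every nonzero $U_i$-state has a $U_i$-good translation to a $U_{i+1}$-state. As $|H_i|\le3n^2$, it is an isomorphism for some $i=O(\log n)$.

Fix this $i$. From now on "good" and "state" refer to $U_i$. Put $H=H_i$, let $F$ be the set of lines that are not good, and extend $\phi_i$ by zero on $F$ to obtain $\phi$.

**(a)** Fix a class and $0\ne\gamma\in H$. Represent $\gamma$ by a state in another class, translating if necessary. Its translations define a permutation $z'\mapsto z$ of the fixed class which adds $\gamma$ to all but $O(n^{0.8})$ labels. So the label distribution is within $o(1)$ of each of its shifts. It is therefore within $o(1)$ of their average, which is uniform.

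**(b)** Discard the good cells from $P$. This affects neither admissibility nor $\Delta(P)$. Root the tree from the round $U_i\to U_{i+1}$ at $0$, and sign each edge switch so that it joins child to parent. Let $G$ be the set of good cells outside these switches.

Form a set $K$ from $P$, the negative cells of the edge switches, and a random subset of $G$ containing each cell independently with probability $k/n$. Independently mark each cell of $G$ red or blue, with equal probabilities.

A switch $g$ is *applicable* if its negative cells are in $K$ and its positive cells are not. Applying it toggles these cells and subtracts $\partial g$ from the *defect*
$$\xi=k\sum_v v-\partial K.$$
The defect vanishes on $F$ and satisfies $\phi(\xi)=k\sigma-\Delta(P)=0$. Toggling good cells preserves both properties.

With high probability the following hold.

* Every coordinate of $\xi$ is $O(n^{0.8})$. Both $K$ and its complement contain $\Omega(n^2)$ red cells.
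* Every nonzero state has $\Omega(n)$ applicable red translations, and every pair of nonzero states has $\Omega(n)$ applicable red additions.
* Every $U_{i+1}$-state with label $0$ is joined to a tree vertex by an applicable blue switch.

The first is a Chernoff bound. For the second, a cell occurs in at most four of the $n$ choices, so $\Omega(n)$ choices are pairwise disjoint and lie in $G$. For the third, the isomorphism and Lemma 8(2) supply either the empty switch or at least $t/6$ disjoint choices. Each choice succeeds with probability at least $8^{-6}$. Chernoff bounds and a union bound over $O(n^4)$ events complete the verification. Fix such an outcome.

We now toggle $O(n^{1.8})$ red cells, each at most once. Call a line *busy* once it has at least $n^{0.9}$ toggled cells. There are always $O(n^{0.9})$ busy lines.

First add or delete $O(n^{1.8})$ red cells, avoiding busy lines, until $|K|=kn$. The defect now has coordinate sum zero on each class. It is a sum of $O(n^{1.8})$ states, in which each line occurs $O(n^{0.9})$ times.

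Combine these states one at a time into a running total. Use applicable red additions whose cells are untoggled and whose auxiliary lines ($z,z_1,z_2$ and the two lines $p$) are not busy. A zero total needs no addition.

A busy line is used again only through the original states, or once through the running total. Hence every line always has $O(n^{0.9})$ toggled cells. The cells of an addition lie on the four lines of its inputs, so only $O(n^{0.9})$ of its $\Omega(n)$ choices are excluded. The procedure therefore succeeds.

The defect is now one state with label $0$. If it is nonzero, one more red translation makes it a $U_{i+1}$-state. A blue switch turns it into a tree vertex. Applying the edge switches along the path to the root makes it $0$, and then $K$ is a $k$-plex. ∎

## 4. Proof of Theorem 3

### 4.1 Additive tools

For a sequence $R$ in a finite abelian group, let $\Sigma(R)$ be its set of subsequence sums, including $0$. Let $\Sigma_j(R)$ be the set of sums of exactly $j$ terms. A set is *aperiodic* if its stabiliser under translation is trivial, and *periodic* otherwise. We use two published theorems.

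**Kneser [5].** If a sum $A_1+\dots+A_m$ of nonempty sets is aperiodic, its size is at least $1+\sum(|A_i|-1)$. Each summand is then also aperiodic.

**DeVos–Goddyn–Mohar [2].** If $1\le j\le|R|$ and $\Sigma_j(R)$ is aperiodic, then
$$|\Sigma_j(R)|\ge1-j+\sum_d\min(j,\mu(d)),$$
where $\mu(d)$ is the multiplicity of $d$ in $R$.

Call $R$ *smooth* if, for some group element $g$, its terms are $j_1g,\dots,j_ug$, where the subset sums of the integers $j_i$ form an interval.

**Lemma 9.** *If $R$ consists of $u$ nonzero terms and $\Sigma(R)$ is aperiodic, then $R$ is smooth or $|\Sigma(R)|\ge2u-4$.*

*Proof.* We use induction on $u$. Suppose $R$ is not smooth. No term has order 2. We may change signs of terms, since this only translates $\Sigma(R)$ and preserves smoothness.

If a subsequence $R'$ is smooth but ceases to be so on adding a term $a$, then $\Sigma(R')$ and $\Sigma(R')+a$ are disjoint. Their union has at least $2(|R'|+1)$ elements, by Kneser.

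Suppose three terms $a,b,c$ are distinct up to sign. They have at least seven subset sums. Indeed, a coincidence requires a relation $a\pm b\pm c=0$, each such relation gives one coincidence, and two of them would give a term of order 2.

Remove these three terms. If the remainder is not smooth, induction and Kneser give at least $2(u-3)-4+6$ sums. If it is smooth, restore the terms one at a time; the observation above gives at least $2(u-2)$ sums.

Otherwise we may take $R=a^mb^{m'}$ with $m\ge m'\ge1$, exponents denoting repetition. Non-smoothness excludes $b=ja$ with $|j|\le m$, and $a=jb$ with $|j|\le m'$. Thus $|\Sigma(a^ib)|\ge2(i+1)$ for $i\le m$. This suffices if $m'\le2$, so let $m'\ge3$.

If $2a=\pm2b$, we may assume $b=a+\iota$ with $\iota$ of order 2. Then $\Sigma(R)$ contains $\{a,2a,\dots,(u-1)a\}+\{0,\iota\}$. These $2u-2$ elements are distinct, as otherwise $\Sigma(R)=\langle a,\iota\rangle$ would be periodic.

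In the remaining case $a^2b^2$ has nine distinct sums. Put $q=\lfloor(m'-1)/2\rfloor$. Apply Kneser to $q$ blocks $a^2b^2$ and one block $a^{m-2q}b$. This gives at least $8q+2(m-2q+1)\ge2u-2$ sums. ∎

We also need an elementary fact.

**(I)** If $u$ nonzero integers have absolute values summing to less than $2u$, their subset sums form an interval.

Indeed, make them positive and sort them. A gap forces the $i$th term to exceed one plus the sum of its predecessors, for some $i$. That term is at least $i+1$, so the total is at least $(i-1)+(i+1)+2(u-i)=2u$.

### 4.2 Setup

We may assume $\varepsilon=4\delta$ with $\delta\le1/100$. Put
$$k_0=(1/4+2\delta)n,\qquad k_1=\lfloor(1/4+3\delta)n\rfloor.$$
By hypothesis there is a $k'$-plex $K$ with $k'\equiv k\pmod2$; for even $k$ take $K=\varnothing$. Take $H,\phi,F$ from Proposition 6. We seek an admissible $P$ with $\Delta(P)=k\sigma$.

Call $\Delta(e)$ the *value* of $e$. We apply $\Sigma$ and $\Sigma_j$ to sets of cells through their values.

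Let $C_*$ be the set of cells on at least two lines of $F$. It has at most $n^{2/3}$ cells, and at most $n^{1/3}$ on each line of $F$. Let $C_0$ be the set of cells on no line of $F$. For $v\in F$ put $C_v=v\setminus C_*$.

Put $P_*=K\cap C_*$ and $k_v=k-|P_*\cap v|$. Every element of
$$A=\Delta(P_*)+\Sigma(C_0)+\sum_{v\in F}\Sigma_{k_v}(C_v)$$
equals $\Delta(P)$ for an admissible $P$.

Let $S$ be the stabiliser of $A$. It suffices to prove $k\sigma\in A$ modulo $S$, so replace $H$ by $H/S$. Then $A$ is aperiodic and Proposition 6(a) still holds. Step 5 will use other admissible sets, but only after showing that $S=0$.

Adding $\gamma$ to the label of a line in $F$ adds $k\gamma$ both to $k\sigma$ and to $\Delta(P)$ for every admissible $P$. We may therefore assume that $0$ is a most frequent value on each $C_v$.

The *sum* $\Delta(v)$ of the values on a line $v$ is $n\phi(v)$ plus the total of the labels in the other two classes. This gives two facts, valid also in every quotient of $H$.

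**(L1)** In each class, the line sums are asymptotically uniform on a coset of $nH$. If $0.6n$ lines of one class have equal sums, then $nH=0$, and line sums are constant within every class.

**(L2)** If $nH=0$ and each class has a line of sum $0$, then $2\sigma=0$, by adding the three equations. In that case $k\sigma=k'\sigma=\Delta(K)$.

We use the symmetry between the three classes freely.

### Step 1: Every $C_v$ with $v\in F$ has at least $k$ zero cells

Let $\mu_v(d)$ be the multiplicity of $d$ on $C_v$, and let $m_0$ count the nonzero cells of $C_0$. Put $c_v=\sum_d\min(k_v,\mu_v(d))-k_v\ge0$. The two quoted theorems give
$$m_0+\sum_{v\in F}c_v<|H|\le(1+o(1))n.$$

Suppose a row $v\in F$ has $\mu_v(0)<k$. Then all its multiplicities are below $k$, so
$$c_v\ge(k_v/k)|C_v|-k_v=n-k-o(n).$$
Hence $m_0+\sum_{w\ne v}c_w\le k+o(n)$. As $k\le n/3$, every other $w\in F$ has $\mu_w(0)\ge k$, and so $c_w=\sum_{d\ne0}\min(k_w,\mu_w(d))$.

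First suppose $\mu_w(d)\le k_w$ for all $w\ne v$ and $d\ne0$. Then at most $n/3+o(n)$ cells outside $v$ are nonzero. By (L1) applied to the rows, all column sums are equal. So at least $2n/3-o(n)$ cells of $v$ have the same value, a contradiction.

Otherwise, all but $o(n)$ of the nonzero cells outside $v$ lie on one line $w$ and have one value $d$.

* If $w$ is a row, (L1) makes the column sums equal.
* If not, we may take $w$ to be a column. Almost all row sums lie in $\{0,d\}$, so $|nH|\le2$ and the column sums take at most two values.

In either case all but $o(n)$ cells of $v$ take one of two values. Some multiplicity is then at least $n/2-o(n)$, again a contradiction.

Let $N$ be the set of nonzero cells outside $C_*$. Padding with zero cells now gives
$$A=\Delta(P_*)+\{\Delta(T):T\subseteq N,\ |T\cap C_v|\le k_v\text{ for all }v\in F\}.\tag{2}$$

### Step 2: A counting observation

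*Let $J\le H$. Let $m'_0$ and $m'_v$ count the cells of $C_0$ and $C_v$ with values outside $J$. If*
$$m'_0+\sum_{v\in F}\min(k_0,m'_v)\le(1/2+\delta)n,$$
*then $m'_v<k_0$ for every $v\in F$.*

Suppose a row $v$ has $m'_v\ge k_0$. The other terms total at most $(1/4-\delta)n$, so fewer than $n/4$ cells outside $v$ are nonzero modulo $J$. By (L1), the column sums agree modulo $J$. Thus more than $3n/4$ cells of $v$ agree modulo $J$. But more than $n/4$ of its cells are zero, and more than $n/4$ are nonzero modulo $J$. This is a contradiction.

### Step 3: Capped sets have aperiodic sumsets

Call $T\subseteq N$ *capped* if $|T\cap C_v|\le k_1$ for every $v\in F$. We claim that $\Sigma(T)$ is then aperiodic.

Otherwise choose a capped $T$ with $\Sigma(T)$ periodic, first maximising $|\Sigma(T)|$ and then minimising $|T|$. Let $J\ne0$ be the stabiliser of $\Sigma(T)$, and let $q$ be its index.

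It suffices to find $T^*$ with $T\subseteq T^*\subseteq N$, with at most $k_v$ cells in each $C_v$, and with $\Sigma(T^*)=\Sigma(N)$. By (2), $A$ would then be invariant under $J$, a contradiction.

If $q\le n^{1/3}$, enlarge $T$ by taking, for each coset of $J$, $q$ cells of $N$ with values in that coset, or all such cells if there are fewer. This adds at most $n^{2/3}$ cells. The resulting sumset agrees with $\Sigma(N)$ modulo $J$. Both are invariant under $J$, so they are equal.

Now let $q>n^{1/3}$, so that $|J|=o(n)$. Fewer than $|J|$ cells of $T$ have values in $J$. Otherwise, adding these cells one at a time, one would fail to enlarge the sumset and could be deleted. By Kneser in $H/J$, fewer than $q$ cells of $T$ have values outside $J$. Hence $|T|\le n/2+o(n)$.

By maximality, every cell of $N\setminus T$ with value outside $J$ lies in some $C_v$ with $|T\cap C_v|=k_1$. Thus the expression in Step 2 is at most $|T|$. It follows that $|T\cap C_v|<k_0+|J|<k_1$ for every $v\in F$. So $T$ contains every cell of $N$ with value outside $J$, and $T^*=T$ works.

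All maximal capped sets have the same size. Call it $u$.

### Step 4: The case $u\le(1/2+\delta)n$

Step 2 with $J=0$ shows that $N$ itself is capped. By (2),
$$A=\Delta(P_*)+\Sigma(N)\ni\Delta(K).$$
There are at most $0.52n$ nonzero cells, so each class has at least $0.48n$ lines of sum $0$. By (L1), $|nH|\le2$ and the line sums lie in $nH$.

If $nH=\{0,\iota\}$ with $\iota\ne0$, then $(1/2-o(1))n$ rows have sum $\iota$. One of these avoids $C_*$ and has exactly one nonzero cell. That cell has value $\iota$, making $\Sigma(N)$ periodic, contrary to Step 3.

Thus $nH=0$, and (L2) gives $k\sigma=\Delta(K)\in A$.

### Step 5: The case $u>(1/2+\delta)n$

By Step 3 and Kneser, the quotient group has more than $u$ elements. The original group has at most $(1+o(1))n$ elements, so $S=0$. We may therefore use any admissible set.

**Passing to integers.** Let $T$ be a maximal capped set. Since $|H|<2u-4$, Lemma 9 shows that $T$ is smooth. Its element $g$ generates $H$, because $|\Sigma(T)|>|H|/2$. Identify $H$ with $\mathbb Z_b$ so that $g=1$.

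Represent each value by an integer of least absolute value, and write $\|Y\|=\sum_{e\in Y}|\Delta(e)|$. As $T$ is smooth and $\Sigma(T)\ne H$, we have $\|T\|<b$.

Delete any cell of $T$. By (I), the integer subset sums of the rest form an interval with more than $b/2$ elements. They remain an interval when any further cells are added. By Step 3, every capped set obtained from $T$ by exchanging one cell therefore also has norm below $b$.

Any two maximal capped sets are connected by such exchanges. Consequently, for every maximal capped $T$, the integer subset sums of $T\cup C_*$ form an interval.

Let $M$ consist of $C_0\cup C_*$ together with, from each $C_v$, the $k_1$ largest positive cells and the $k_1$ most negative cells. If there are fewer than $k_1$ of one sign, take them all. Let $W^+$ and $-W^-$ be the totals of the positive and negative values in $M$.

The cells of $M\cap N$ of either sign extend to a maximal capped set $T$. By Step 1, every subset of $T\cup C_*$ can be padded with zero cells to an admissible set. Therefore
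$$\text{every integer in }[-W^-,W^+]\text{ equals }\Delta(P)\text{ for an admissible }P.\tag{3}$$
If $\|M\|=W^++W^-\ge b$, we are done. Assume $\|M\|<b$.

Since $k_1\ge n/4$, we have $\|L\|\le4\|M\|<4b$. If $nH\ne0$, at least half the elements of any coset of $nH$ have absolute value at least $b/6$. Then (L1) gives $\|L\|=\Omega(n^2)$, which is impossible.

So $b$ divides $n$, and $b>n/2$ forces $b=n$. Within each class the line sums agree modulo $n$, and some line has norm below 4. Thus every integer line sum is within 4 of a multiple of $n$.

**The set $M$ contains every nonzero cell.** Call $v\in F$ *heavy* if $C_v$ has a nonzero cell outside $M$. We first show that a heavy line satisfies
$$\|M\cap v\|\ge2k_1-4>(1/2+5\delta)n.\tag{4}$$
By symmetry, suppose a positive cell is omitted. Then $M\cap v$ has at least $k_1$ positive cells.

* Suppose the sum of $v$ is at most 4. Its negative cells have norm at least $k_1-4$, and $M$ contains all of them or at least $k_1$ of them. This gives (4).
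* Otherwise the sum is at least $n-4$. If an omitted positive value is at least 2, so are the $k_1$ selected ones, giving (4). If not, Step 1 shows that the omitted positive values total at most $n-k-k_1$, which again gives (4).

Suppose a row $v$ is heavy. Then $\|M\setminus v\|<(1/2-5\delta)n$, so no other row is heavy.

If another line $w$ is heavy, we may take it to be a column. Then $\|M\setminus(v\cup w)\|<(1/4-7\delta)n$. So there is no third heavy line, and fewer than $(1/4-7\delta)n$ cells outside $v\cup w$ are nonzero. Equality of the column sums makes more than $3n/4$ cells of $v$ agree modulo $n$. This is impossible, since $v$ has more than $n/4$ zero cells and more than $n/4$ nonzero cells.

If $v$ is the only heavy line, then $\|L\setminus v\|<(1/2-5\delta)n$. More than $(1/2+5\delta)n$ cells of $v$ have the common column sum as their value. As $0$ is most frequent on $C_v$, that sum is $0$. Every column $c$ then satisfies $\|c\setminus v\|\ge\|c\cap v\|$. Summing gives $\|L\setminus v\|\ge\|v\|>n/2$, a contradiction.

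Hence no line is heavy, and $\|L\|=\|M\|<n$. Each class has a line with no nonzero cell, so (L2) gives $k\sigma=\Delta(K)$. The integer sum of the values on $K$ lies in $[-W^-,W^+]$. By (3), some admissible $P$ has $\Delta(P)=k\sigma$.

In both Steps 4 and 5, Proposition 6(b) now supplies a $k$-plex. ∎
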